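# Uniform Painlevé IV asymptotics for the modified Boussinesq equation without spectral assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lax operator of the modified Boussinesq equation never has discrete spectrum, that its reflection coefficients always have modulus less than 1, and that its Riemann–Hilbert problem satisfies a vanishing lemma. For every initial datum in weighted $L^2$, we then obtain a single asymptotic formula, valid uniformly on the whole line, in terms of a modulated Painlevé IV profile. The error is $O(t^{-3/4})$, and $O(t^{-1}\log t)$ if the datum also has a finite first absolute moment. The latter rate is optimal, because the self-similar profile drifts logarithmically in time.

## 1. Introduction and results

The modified Boussinesq equation for real $p,q$ is
$$p_t=2(pq)_x+q_{xx},\qquad q_t=-\tfrac13p_{xx}+\tfrac23pp_x-2qq_x .$$
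In terms of $\psi=p-i\sqrt3\,q$ it reads
$$\psi_t=\tfrac{i}{\sqrt3}\,(\psi_x-\bar\psi^2)_x .\tag{1}$$
Grünrock [G, Theorem 1.1] proved by a contraction argument that (1), up to a rescaling, is globally well posed in $L^2(\mathbb R)$. "Solution" always means this solution. If $\psi$ is a solution, so is $\tilde\psi(x,t)=-\psi(-x,t)$.

Write $L^{r,n}=\{f:\langle x\rangle^nf\in L^r\}$, $\omega=e^{2\pi i/3}$ and $y=x/(2\sqrt t)$.

### Previous results

Hayashi and Naumkin [HN] obtained self-similar asymptotics for $|x|\lesssim\sqrt t$, and oscillatory asymptotics beyond, for small data in $H^{2,2}$. Charlier and Lenells [CL] and Wang and Zhu [WZ1] treated solitonless Schwartz solutions with $x/t$ away from 0.

The best large-data result I know is that of Wang and Zhu [WZ2, Theorem 2.5]. They take $\psi_0\in W^{2,1}_1$, meaning $\psi_0,\psi_0',\psi_0''\in L^{1,1}$. They assume that there is no discrete spectrum, that there are no spectral singularities, and that the reflection coefficients satisfy $|r_1|,|r_2|<1$. With $k_0=x/(2t)$, they obtain:

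| Region | Leading term | Error |
|---|---|---|
| $0\le x<c_1t^{1/2}$ | Painlevé IV | $t^{-3/4}$ |
| $c_1t^{1/2}\le x<c_2t^{3/5}$ | Painlevé IV | $t^{-3/4}+k_0^{1/2}t^{-1/2}+k_0^{3/2}$ |
| $c_2t^{3/5}\le x<c_3t$ | trigonometric | $t^{-3/4}+(tk_0)^{-1}$ |

The worst case is $t^{-3/5}$. They leave the vanishing lemma for the Riemann–Hilbert problem as an open question.

### New results

Let $\mathcal T$ be the open triangle with vertices $1,\omega,\omega^2$, and put $(d_1,d_2,d_3)=(p+q,-2q,q-p)$. The scattering data are those of [WZ2], recalled in §3.

**Theorem 1 (the spectral assumptions always hold).** Let $\psi_0\in L^1$. Then $s_{11}$ and $s^A_{11}$ have no zeros in their closed sectors of definition, and $\sup|r_1|<1$, $\sup|r_2|<1$. Moreover,
$$r_1(0)=\frac{\sum_l\omega^le^{-\int d_l}}{\sum_le^{-\int d_l}}\in\mathcal T .$$

The vanishing lemma is Proposition 8. We use it to construct the asymptotic profiles. Put $\nu_\rho=-\frac1{2\pi}\log(1-|\rho|^2)$.

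**Theorem 2 (profiles).** There are numbers $Y_\kappa$, $0<\kappa<1$, such that the model problem of §6 defines a smooth function $F(y;\rho)$ on
$$(\mathbb R\times\mathcal T)\ \cup\ \bigcup_{\kappa<1}\{y>Y_\kappa,\ |\rho|<\kappa\}.$$
It satisfies
$$F_y=2\sqrt3\,iyF+2\bar F^2. \tag{2}$$
As $y\to+\infty$, uniformly for $|\rho|<\kappa$,
$$F=3^{3/4}\sqrt{\tfrac{\nu_\rho}2}\,\exp i\Big(\sqrt3y^2-\nu_\rho\log(6\sqrt3y^2)+\tfrac{5\pi}{12}+\arg\rho+\arg\Gamma(i\nu_\rho)\Big)+O(y^{-1}).\tag{3}$$

Equation (2) is Painlevé IV. Indeed, put $z=-\sqrt3y$ and $P(z)=-\frac43\operatorname{Im}F-\frac23z$. Then (2) gives $\operatorname{Re}F=\frac{\sqrt3}4(P'+\frac23)/P$ and
$$P''=\frac{P'^2}{2P}+\frac32P^3+4zP^2+2z^2P-\frac2{9P},$$
which is the equation in [WZ2].

For $k\ge0$ set $\nu(k)=\nu_{r_1(k)}$ and
$$\varrho(k)=r_1(k)\exp\Big(2i\int_k^\infty\nu'(s)\log\frac{s-k}{|s-\omega k|}\,ds\Big).\tag{4}$$

**Theorem 3 (main theorem).** Let $\psi_0\in L^{2,1}$ be arbitrary. As $t\to+\infty$,
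$$\psi(x,t)=\frac1{\sqrt t}\,F\Big(\frac{x}{2\sqrt t};\ \varrho\Big(\frac x{2t}\Big)\Big)+O(t^{-3/4})\qquad\text{in }L^\infty(0<x<\infty).$$
If also $\psi_0\in L^{1,1}$, the error is $O(t^{-1}\log t)$. The half-line $x<0$ is covered by applying this to $\tilde\psi$.

Since $W_1^{2,1}\subset L^{2,1}\cap L^{1,1}$, this removes all spectral and differentiability hypotheses from [WZ2]. On their class it improves the error to $t^{-1}\log t$ in all three regions. For bounded $y$, one may replace $\varrho(x/2t)$ by $r_1(0)$ with the same error, by (17) below. For large $y$, (3) gives their trigonometric formula with error $O(t^{-1}\log t+x^{-1})$.

**Theorem 4 (logarithmic drift and sharpness).** Let $\psi_0\in L^{2,2}$ and $R>0$. Put $F=F(\cdot\,;r_1(0))$ and
$$y_*=\frac{x-\frac{\sqrt3}2\nu'(0)\log t}{2\sqrt t}.$$
Then, in $L^\infty(|y|\le R)$,
$$\psi=t^{-1/2}F(y_*)+O(t^{-1}),\qquad \psi_x=\tfrac1{2t}F'(y_*)+O(t^{-3/2}).$$
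There are $C_c^\infty$ data for which the error in Theorem 3 is not $o(t^{-1}\log t)$.

The Miura transform $u=-\operatorname{Re}\psi_x-\frac12|\psi|^2$ solves the good Boussinesq equation. Theorem 4 gives
$$u=-\tfrac1{2t}\big(\operatorname{Re}F'+|F|^2\big)(y_*)+O(t^{-3/2}).$$
For $L^{2,2}$ data this refines [WZ2, Theorem 2.6], which has no error estimate. Nothing is claimed for good Boussinesq data outside the Miura image.

The proofs use the Beals–Coifman construction [BC], the Deift–Zhou factorizations [DZ], $\bar\partial$ estimates as in [DMM], and $L^2$ estimates in the style of [Z]. The use of a measurable coefficient in §4 is modelled on the similarity principle [V].

## 2. The Riemann–Hilbert problem in one sector

Indices are taken mod 3. Let $e_j$ be the standard basis vectors, $e_{ij}$ the matrix units, and $U_{ij}(c)=I+ce_{ij}$. Put $J=\operatorname{diag}(\omega,\omega^2,1)$ and $\mathcal Ae_j=e_{j+1}$.

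Let $D=\{0<\arg k<\pi/3\}$, with boundary rays $\Gamma_1=[0,\infty)$ and $\Gamma_2=e^{i\pi/3}[0,\infty)$. A limit $k\to\infty$ is *central* if it is taken along $\arg k=\pi/6$.

Let $\mathcal B_1,\mathcal B_2$ be the permutation matrices of $(12)$ and $(23)$, and set
$$\mathfrak g_j=\{X\in\mathbb C^{3\times3}:X=\mathcal B_j\bar X\mathcal B_j\}.$$
These are real algebras, closed under taking inverses.

Put $\Theta_y=k^2J^2+2ykJ=\operatorname{diag}(\theta_1,\theta_2,\theta_3)$ and $\hat X=e^{\Theta_y}Xe^{-\Theta_y}$. Note that $e^{\Theta_y}\in\mathfrak g_j$ on $\Gamma_j$. Writing $k=s+iv=e^{i\pi/3}(s'-iv')$, we have
$$|e^{\theta_2-\theta_1}|=e^{-2\sqrt3(s-y)v},\qquad |e^{\theta_2-\theta_3}|=e^{-2\sqrt3(s'+y)v'}.\tag{5}$$

Given functions $a,b$ on $[0,\infty)$, a matrix function $m$ on $\bar D$ *satisfies* $B_y(a,b)$ if
$$m\,\hat U_{12}(a(|k|))\in\mathfrak g_1\ \text{ on }\Gamma_1,\qquad m\,\hat U_{23}(b(|k|))\in\mathfrak g_2\ \text{ on }\Gamma_2 .$$
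Extend $m$ to the other five sectors by
$$m(k)=\mathcal Am(\omega k)\mathcal A^{-1}=\mathcal B_1\overline{m(\bar k)}\mathcal B_1.\tag{6}$$
Then $B_y(a,b)$ is exactly the jump condition of [WZ2, RH problem 2.1] at $(x,t)=(2y,1)$, with $a=r_1$ and $b(s)=-\overline{r_2(-s)}$.

For $|\rho|<1$ put $\rho^\sharp=-\bar\rho/(1-|\rho|^2)$. Let $\beta(\rho)=(\rho-\bar\rho^2)/(1-|\rho|^2)$, which is the unique solution of
$$\bar\rho=\rho\beta+\bar\beta.\tag{7}$$
Direct multiplication shows that, for diagonal $\Delta$,
$$\Delta_1=(1-|\rho|^2)\bar\Delta_2,\quad \Delta_3\in\mathbb R\quad\Longrightarrow\quad U_{12}(-\rho)U_{21}(\rho^\sharp)\Delta\in\mathfrak g_1.\tag{8}$$

## 3. Direct scattering

### Jost solutions

The spectral problem of [WZ2, §3] is $\phi_l'=d_l\phi_l+k\phi_{l+1}$. The substitution $\phi_l=\sum_j\omega^{lj}(f)_j$ turns it into
$$f'=(kJ+V)f,\qquad V_{jj}=0,\qquad V_{j,j+1}=\overline{V_{j+1,j}}=\tfrac{\omega-1}3\psi .$$
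Consider also the row equation $g'=-g(kJ+V)$.

For $\psi\in L^1$, Volterra equations give solutions with
$$f_j^\pm=e^{\omega^jkx}(e_j+o(1)),\qquad g_j^\pm=e^{-\omega^jkx}(e_j^T+o(1))\qquad(x\to\pm\infty).$$
Here $f_j^+,g_j^-$ are defined on the closed sector where $\operatorname{Re}\omega^jk$ is the smallest of the three real parts. Similarly, $f_j^-,g_j^+$ are defined where it is the largest. The asymptotics determine these solutions uniquely.

After removal of the exponentials, they are bounded and continuous, and holomorphic in the interior of their sectors. They depend continuously on $\psi\in L^1$, uniformly in $(x,k)$. They tend to $e_j$ or $e_j^T$ as $k\to\infty$, by the Riemann–Lebesgue lemma and $V_{jj}=0$.

Put $s_{ij}=g_i^-f_j^+$ and $S_{ij}=g_i^+f_j^-$. In [WZ2], $s^A_{ij}=S_{ji}$. The symmetries of the equation give
$$s_{ij}(\omega k)=s_{i+1,j+1}(k),\qquad S_{ij}(k;\psi)=s_{ij}(-k;\tilde\psi).\tag{9}$$
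Conjugating $k$ conjugates these entries and exchanges the indices 1 and 2. Hence
$$a(s):=r_1(s)=\frac{s_{12}}{s_{11}}(s),\qquad b(s):=-\overline{r_2(-s)}=-\frac{S_{23}}{S_{33}}(e^{i\pi/3}s).$$

Since $\operatorname{tr}(kJ+V)=0$, the cross product of two solutions of one equation solves the other. By uniqueness,

- on $\Gamma_1$, $\ g_3^+=f_1^+\times f_2^+$ and $f_3^-=g_1^-\times g_2^-$;
- on $\Gamma_2$, $\ g_1^-=f_2^-\times f_3^-$ and $f_1^+=g_2^+\times g_3^+$.

Taking products gives
$$S_{33}=|s_{11}|^2-|s_{12}|^2\ \text{ on }\Gamma_1,\qquad s_{11}=|S_{33}|^2-|S_{23}|^2\ \text{ on }\Gamma_2.\tag{10}$$

### Proof of Theorem 1

At $k=0$ the matrices $s=\exp(-\int V)$ and $S=s^{-1}$ are circulant and Hermitian, with
$$s_{ij}(0)=\tfrac13\sum_l\omega^{l(j-i)}e^{-\int d_l}.$$
This gives the formula for $r_1(0)$, and shows that $s_{11}(0),S_{33}(0)>0$. The identity $(sS)_{13}=0$ gives
$$b(0)=\beta(a(0)).\tag{11}$$

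We claim that $S_{33}\ne0$ in the open sector $|\arg k|<\pi/3$. First let $\psi\in C_c^\infty$, and let $\phi$ correspond to $f_3^-$. Then $\phi_l=e^{kx}$ for $x\ll0$, and
$$\phi_l=\sum_jc_j\omega^{lj}e^{\omega^jkx}\quad(x\gg0),\qquad c_3=S_{33}(k).$$
If $k>0$, all $\phi_l$ remain positive. So $c_3=\frac13e^{-kx}\sum_l\phi_l>0$, where $x\gg0$.

If $0<\arg k<\pi/3$, put
$$w_l=\operatorname{Im}(k\phi_{l+1}\bar\phi_l),\qquad z_l=\operatorname{Im}(k^2\phi_{l+2}\bar\phi_l).$$
These satisfy
$$w_l'=(d_l+d_{l+1})w_l+z_l,\qquad z_l'=(d_l+d_{l+2})z_l+|k|^2w_{l+1}+\operatorname{Im}(k^3)|\phi_l|^2 .$$
All six functions are positive for $x\ll0$. The off-diagonal coefficients and the source term are nonnegative, so all six remain positive for every $x$.

Suppose $c_3=0$. Then the dominant exponent of $\phi$ at $+\infty$ is $\lambda=\omega^2k$ or $\lambda=\omega k$. For large $x$, $w_l$ has the sign of $\operatorname{Im}\lambda$ and $z_l$ has the sign of $\operatorname{Im}\lambda^2$. But $\operatorname{Im}(\omega^2k)<0$ and $\operatorname{Im}\big((\omega k)^2\big)<0$, a contradiction.

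Conjugation handles $\arg k<0$. Hurwitz's theorem extends the claim to $\psi\in L^1$, because $S_{33}\not\equiv0$.

By (9), also $s_{11}\neq0$ for $0<\arg k<2\pi/3$. The left sides in (10) are therefore real and nonzero, and they are positive at $0$. So they are positive throughout. This excludes zeros on the edges of the sectors and gives $|a|,|b|<1$. Both functions are continuous and vanish at infinity, so their suprema are less than 1. ∎

Every $\rho\in\mathcal T$ occurs as $a(0)$ for some $\psi$. Thus (11) also shows that $|\beta(\rho)|<1$ on $\mathcal T$.

### The eigenfunction and its time evolution

**Lemma 5.** For $\psi\in L^1$ and fixed $x$, the function
$$m=\Psi e^{-kxJ},\qquad \Psi=\Big(f_1^+,\ \frac{g_3^+\times g_1^-}{s_{11}},\ \frac{f_3^-}{S_{33}}\Big)$$
is holomorphic in $D$ and continuous on $\bar D$. It has determinant 1 and tends to $I$ at infinity. Moreover, $\Psi U_{12}(a)\in\mathfrak g_1$ on $\Gamma_1$ and $\Psi U_{23}(b)\in\mathfrak g_2$ on $\Gamma_2$. For Schwartz $\psi$, we have $3km_{31}\to\psi(x)$ centrally.

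*Proof.* Holomorphy, continuity and the limit follow from Theorem 1. Letting $x\to\pm\infty$ gives $g_3^+f_1^+=g_1^-f_3^-=0$. Hence $\det\Psi=1$, and the first and third rows of $\Psi^{-1}$ are $g_1^-/s_{11}$ and $g_3^+$.

On $\Gamma_1$ we have $g_3^+\times g_1^-=s_{11}f_2^+-s_{12}f_1^+$. Therefore
$$\Psi U_{12}(a)=(f_1^+,f_2^+,f_3^-/S_{33})\in\mathfrak g_1.$$
On $\Gamma_2$ we have $g_2^+\Psi=(0,1,-b)$. So $(\Psi U_{23}(b))^{-1}$ has rows $g_1^-/s_{11},g_2^+,g_3^+$, and it lies in $\mathfrak g_2$.

Finally,
$$m_{31}=-\int_x^\infty e^{(1-\omega)k(x-\xi)}(Vm)_{31}\,d\xi .$$
On the central ray $(1-\omega)k>0$, so $km_{31}\to V_{31}/(\omega-1)=\psi/3$. ∎

**Lemma 6.** If $\psi\in L^{2,n}$ with $n=1$ or $2$, then $a,b\in H^n(0,\infty)$. If $\psi\in L^{1,1}$, then $a',b'$ are bounded and continuous. The corresponding norms stay bounded along sequences of potentials converging in the respective space.

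*Proof.* By (9) and Theorem 1, it suffices to estimate $s_{ij}(k)=g_i^-(0,k)f_j^+(0,k)$ for $i,j\in\{1,2\}$ and $k>0$. We treat $X=e^{-\omega^jkx}f_j^+$ on $x\ge0$; the other factor is treated in the same way on $x\le0$. We have
$$X=e_j+KX,\qquad KX(x)=-\int_x^\infty e^{k(x-\xi)(J-\omega^j)}VX(\xi)\,d\xi .$$
The kernel of $\partial_k^nK$ is bounded by $C\xi^n|\psi(\xi)|$. Differentiating the equation and applying Gronwall's inequality proves the $L^{1,1}$ statement.

The Fourier–Laplace transform is bounded from $L^2(0,\infty)$ to $L^2$ of any ray in the closed right half-plane. Since $V_{jj}=0$, this gives
$$\|(\partial_k^nK)e_j(x)\|_{L^2_k}\le C\|\xi^n\psi\|_{L^2(x,\infty)}.$$
With $n=0$, Gronwall's inequality yields $\|X(x)-e_j\|_{L^2_k}\le C\|\psi\|_{L^2(x,\infty)}$. Therefore
$$\|(\partial_k^nK)(X-e_j)\|_{L^2_k}\le C\int_0^\infty\xi^n|\psi(\xi)|\,\|\psi\|_{L^2(\xi,\infty)}\,d\xi\le C\|\xi^n\psi\|_2\,\||\xi|^{1/2}\psi\|_2 .$$
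Now apply Gronwall's inequality in $L^\infty_xL^2_k$ to the equations for $\partial_kX$ and $\partial_k^2X$. The extra term $2(\partial_kK)\partial_kX$ in the second equation is controlled because $L^{2,2}\subset L^{1,1}$. ∎

**Lemma 7.** Let $\psi_0$ be Schwartz, with scattering data $a,b$. For $t>0$, let $m^t(k)$ be the function of Lemma 5 for the potential $\psi(\cdot,t)$, evaluated at $(x,k/\sqrt t)$. Then $m^t$ satisfies $B_y(a_t,b_t)$, where
$$a_t(s)=a(s/\sqrt t),\qquad b_t(s)=b(s/\sqrt t).$$
Also $3k\,m^t_{31}\to\sqrt t\,\psi(x,t)$ centrally.

*Proof.* We first check that the solution stays Schwartz. The $L^2$ flow comes from a quadratic contraction, so it is a smooth map. It commutes with translations, so it preserves every $H^n$. Next,
$$\partial_t|\psi|^2=-\tfrac2{\sqrt3}\,\partial_x\operatorname{Im}\big(\bar\psi\psi_x-\tfrac23\bar\psi^3\big).$$
Suppose $\psi\in L^{2,n}$ locally uniformly in $t$, for some real $n\ge0$. Interpolation gives $\psi_x\in L^{2,n-1/2}$. The identity above, tested against truncated weights, then gives $\psi\in L^{2,n+1/4}$. Iterating proves the claim.

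The time part of the Lax pair [WZ2, §3] is a matrix $Z$ with $Z-k^2J^2$ rapidly decreasing in $x$. By uniqueness of the Jost solutions,
$$\partial_tf_j^\pm=(Z-\omega^{2j}k^2)f_j^\pm,\qquad \partial_tg_j^\pm=-g_j^\pm(Z-\omega^{2j}k^2).$$
So $s_{ij}$ and $S_{ij}$ evolve by the factor $e^{(\omega^{2i}-\omega^{2j})k^2t}$. Apply Lemma 5 and rescale $k$. ∎

## 4. The vanishing lemma

**Proposition 8.** Let $a,b$ be measurable with $|a|,|b|\le\kappa<1$, and let $y\in\mathbb R$. Suppose $n$ is holomorphic in $D$, continuous on $\bar D$, satisfies $B_y(a,b)$, and is $O(1/k)$ at infinity. Then $n=0$.

*Proof.* Absorb the unimodular exponentials into $a$ and $b$. Fix $l$ and put $(n_1,n_2,n_3)=(\omega^l,\omega^{2l},1)\,n$. The boundary conditions become
$$n_2+an_1=\bar n_1,\qquad n_3=\bar n_3\qquad\text{on }\Gamma_1,$$
$$\bar n_1=\omega^ln_1,\qquad \bar n_2=\omega^l(n_3+bn_2)\qquad\text{on }\Gamma_2.$$
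Define $f$ on the three consecutive sectors of opening $\pi/3$ in the upper half-plane by
$$n_3(k),\qquad \omega^{-l}\,\overline{n_2(\omega\bar k)},\qquad \omega^{-l}n_1(k/\omega).$$
Then $f$ is sectionally holomorphic and real on $\mathbb R$. On the rays $\arg k=\pi/3$ and $\arg k=2\pi/3$, oriented outward,
$$|f_+-f_-|\le\kappa|f_+|.$$
So $f_-=Gf_+$ there, for a measurable $G$ with $|G-1|\le\kappa$.

Reflect $f$ across $\mathbb R$. We obtain $f_-=Gf_+$ on a union $\Sigma$ of four rays, where $\log G$ is bounded and $|\arg G|\le\pi\alpha/2$ for some $\alpha<1$. Put
$$\varphi(k)=\frac1{2\pi i}\int_\Sigma\log G(z)\Big(\frac1{z-k}-\frac{\mathbf 1_{|z|>1}}z\Big)dz,\qquad g=fe^{\varphi}.$$
Then $g_+=g_-$ almost everywhere on $\Sigma$.

*Removal of the jumps.* Near a point of $\Sigma\setminus\{0\}$, $e^\varphi$ is a bounded factor times $e^{\varphi_0}$. Here $\varphi_0=\frac1{2\pi}\int\frac{\arg G}{z-k}\,dz$, the integral being over a segment of $\Sigma$. Since $|\operatorname{Im}\varphi_0|\le\pi/4$,
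$$|g|\le C\operatorname{Re}e^{\varphi_0}.$$
Thus $|g|$ has a harmonic majorant on each side of the segment, so $g$ is locally of Hardy class $H^1$. By Morera's theorem, $g$ is holomorphic in $\mathbb C\setminus\{0\}$.

*Growth.* The term $\log|G|$ makes a bounded contribution to $\operatorname{Re}\varphi$. The term $\arg G$ contributes at most $\alpha/4$ times the total variation of $\log|z-k|-\log^+|z|$ along $\Sigma$.

On one ray, at distance $d$ from $k$, this variation is at most
$$|\log|k||+2\log(|k|/d)+C.$$
To see this, add and subtract $\log\max(|z|,|k|)$. At most one ray is close to $k$ in angle, so
$$|e^{\varphi(k)}|\le C\max(|k|,|k|^{-1})^{\alpha}\big(|k|/\operatorname{dist}(k,\Sigma)\big)^{\alpha/2}.$$
The mean of $|g|$ over $|k|=r$ is therefore $O(r^{-\alpha})$ as $r\to0$, and $O(r^{\alpha-1})$ as $r\to\infty$. All Laurent coefficients of $g$ vanish. Hence $f=0$ for $l=1,2,3$, and $n=0$. ∎

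## 5. Tools

### Cutoffs

Fix smooth functions $\sigma_0,\eta$ with values in $[0,1]$. Let $\sigma_0=1$ on $[0,\frac14]$ and $\sigma_0=0$ on $[\frac12,\infty)$. Let $\eta=1$ on $[0,\frac1{10}]$ and $\eta=0$ on $[\frac15,\infty)$. For $y>0$ and $k\in\bar D$ put
$$\sigma=\sigma_0(|k|/y),\qquad \eta_0=\eta(\tfrac\pi3-\arg k),$$
$$\eta_+=\eta(\arg(k-y)),\qquad\eta_-=\eta(\pi-\arg(k-y)),$$
$$\chi_1=\sigma+(1-\sigma)\eta_-,\qquad\chi_2=\sigma+(1-\sigma)\eta_0 .$$
Since $\arctan(\sqrt3/7)>1/5$, the boundary values are
$$(\chi_1,\chi_2,\eta_+)=\begin{cases}(1,\sigma,0)&\text{on }[0,y),\\(0,0,1)&\text{on }(y,\infty),\\(\sigma,1,0)&\text{on }\Gamma_2.\end{cases}\tag{12}$$
The functions $\sigma,\chi_1,\chi_2,\eta_+$ vanish when $|\arg k-\pi/6|<1/4$ and $|k|>y$.

By (5), the products $\chi_1e^{\theta_1-\theta_2}$, $\eta_+e^{\theta_2-\theta_1}$ and $\chi_2e^{\theta_2-\theta_3}$ have modulus at most 1. Also $|e^{\theta_1-\theta_3}|\le e^{-c|k|^2}$ on $\operatorname{supp}\sigma$.

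On the supports of $\bar\partial\chi_1$ and $\bar\partial\eta_+$, the angle between $k-y$ and the real axis lies in $[\frac1{10},\frac\pi6]$. On the support of $\bar\partial\chi_2$ we have $\frac\pi3-\arg k\ge\frac1{10}$. Hence, uniformly in $y$,
$$\begin{aligned}
|e^{\theta_1-\theta_2}\bar\partial\chi_1|+|e^{\theta_2-\theta_1}\bar\partial\eta_+|&\le C|k-y|^{-1}e^{-c|k-y|^2},\\
|e^{\theta_2-\theta_3}\bar\partial\chi_2|+|e^{\theta_1-\theta_3}\bar\partial\sigma|&\le C|k|^{-1}e^{-c|k|^2}\,\mathbf 1_{|k|\ge y/4}.
\end{aligned}\tag{13}$$

### Diagonal factors

For a scalar function $\delta$, put
$$\operatorname{dg}[\delta](k)=\operatorname{diag}\Big(\frac{\delta(k)}{\delta(\omega^2k)},\frac{\delta(\omega k)}{\delta(k)},\frac{\delta(\omega^2k)}{\delta(\omega k)}\Big).$$
Given $y\ge0$, $|\rho|\le\kappa$, and $a\in H^1$ with $|a|\le\kappa$, put $\nu(s)=\nu_{a(s)}$ and
$$\Delta=\operatorname{dg}\Big[\exp\Big(i\int_y^\infty\frac{\nu(s)\,ds}{s-k}\Big)\Big],\qquad \Delta_y^\rho=\operatorname{dg}\big[(y-k)^{-i\nu_\rho}\big].$$
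Both matrices and their inverses are bounded on $D$ in terms of $\kappa$. Both lie in $\mathfrak g_1$ on $(0,y)$ and in $\mathfrak g_2$ on $\Gamma_2$, because $\overline{\delta(\bar k)}=1/\delta(k)$. On $(y,\infty)$ they satisfy the hypothesis of (8), with $a(k)$ and $\rho$ respectively.

Moreover, $\Delta\to I$ centrally. The matrix $\Delta_0^\rho$ is constant on $D$, and $\Delta_y^\rho(\Delta_0^\rho)^{-1}=I+O(1/k)$ is a convergent series in $1/k$ near infinity.

### The $\bar\partial$ equation

Let $\mathcal E$ be the real Banach space of bounded continuous matrix functions on $\bar D$ that lie in $\mathfrak g_j$ on $\Gamma_j$. By (6), they extend continuously to $\mathbb C$.

Extend a matrix function $W$ on $D$ by
$$W(k)=\bar\omega\mathcal AW(\omega k)\mathcal A^{-1}=\mathcal B_1\overline{W(\bar k)}\mathcal B_1.$$
This is how $\bar\partial E$ transforms for $E\in\mathcal E$. Put
$$\mathcal SW(z)=\frac1\pi\iint_{\mathbb C}\frac{W(k)}{z-k}\,dA,\qquad [W]=\sup_z\iint_{\mathbb C}\frac{|W(k)|}{|z-k|}\,dA,\qquad\|W\|_*=\|W\|_{L^1}+[W].$$

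**Lemma 9.** Let $E\in\mathcal E$ satisfy $\bar\partial E=EW$ in $D$, with $E\to I$ centrally. Suppose $\|W\|_*\le1$, and $W=0$ for large $k$ in a sector around the central ray. Then, centrally,
$$E=I+E_1/k+o(1/k),\qquad |E_1|\le C\|W\|_{L^1}.$$
If also $kW\in L^1$, then $E=I+E_1/k+E_2/k^2+o(k^{-2})$ with $|E_2|\le C\|kW\|_{L^1}$.

*Proof.* Since $E$ is continuous across the rays, the equation holds in distributions on $\mathbb C$. Liouville's theorem gives $E=I+\mathcal S(EW)$, and hence $\|E\|_\infty\le2$. Expand the kernel and use dominated convergence. ∎

**Lemma 10.**

(i) If $|W|\le|k-k_1|^{\alpha-1}e^{-c|k-k_1|^2}$ on $D$, with $\frac12\le\alpha\le1$, then $\|W\|_*\le C$.

(ii) Suppose that on $D$, in some Cartesian coordinates $(s,v)$,
$$|W|\le|g(s)|\,e^{-c|s|v}\,\mathbf 1_{0\le v\le2|s|}.$$
Then $\|W\|_*\le C\mu\|g\|_{L^\mu}$ for $2\le\mu<\infty$, with $C$ independent of $\mu$.

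*Proof.* In (i), $W$ is bounded in $L^1\cap L^3$, which suffices by Hölder's inequality. In (ii), Hölder's inequality gives
$$\|W\|_{L^1}\le C\int|g(s)|\min(|s|,|s|^{-1})\,ds\le C\mu\|g\|_\mu .$$
This also bounds the part $|k-z|\ge1$ of $[W]$. The remaining part is at most
$$C\sup_{s_0}\int_{|s-s_0|\le1}|g(s)|\log\frac2{|s-s_0|}\,ds\le C\|g\|_\mu.\qquad∎$$

## 6. The model problem: proof of Theorem 2

**Model problem.** Given $y\in\mathbb R$ and $|\rho|<1$, put $\beta=\beta(\rho)$. Find $M$, holomorphic in $D$ and bounded and continuous on $\bar D$, that satisfies $B_y(\rho,\beta)$ and $M\Delta_0^\rho\to I$ centrally. Define
$$F(y;\rho)=3\lim k\,(M\Delta_0^\rho)_{31}\qquad\text{(central limit)}.$$

The determinant of a solution is real on $\partial D$. By reflection and Liouville's theorem it equals 1. The ratio of two solutions is a holomorphic element of $\mathcal E$, hence equals $I$. So the solution is unique.

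Along with Theorem 2 we prove:

$(*)$ *$M$ is uniformly bounded for $y>Y_\kappa$, $|\rho|<\kappa$, and also for $(y,\rho)$ in compact subsets of $\mathbb R\times\mathcal T$.*

In this section $\nu=\nu_\rho$.

**Step 1: outer approximation.** For $y>0$ put
$$L=I+\chi_1\rho\,e_{12}+\sigma\bar\rho\,e_{13}+\chi_2\beta\,e_{23}+\eta_+\rho^\sharp e_{21},\qquad Q^o=(\hat L\Delta_y^\rho)^{-1}.$$
By (7) and (12),
$$U_{12}(-\rho)L=I+\sigma(\bar\beta e_{13}+\beta e_{23})\in\mathfrak g_1\quad\text{on }[0,y),$$
$$U_{23}(-\beta)L=I+\sigma(\rho e_{12}+\bar\rho e_{13})\in\mathfrak g_2\quad\text{on }\Gamma_2.$$
On $(y,\infty)$, (8) applies. So $Q^o$ satisfies $B_y(\rho,\beta)$ away from $k=y$. It is uniformly bounded and has determinant 1.

**Step 2: local solution.** Put
$$\zeta=(2\sqrt3)^{1/2}(k-y),\qquad z_1=e^{-3\pi i/4}\zeta,\qquad z_2=e^{-\pi i/4}\zeta,$$
$$\tilde\rho=\rho e^{i\sqrt3y^2},\qquad\gamma=\frac{\sqrt{2\pi}\,e^{i\pi/4-\pi\nu/2}}{\tilde\rho\,\Gamma(i\nu)}.$$
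Then $|\gamma|^2=\nu$, and $\gamma$ is smooth in $\rho$, including at $\rho=0$. With $\mathrm D_n$ the parabolic cylinder function, set
$$\Psi^0=\begin{pmatrix}\mathrm D_{i\nu}(z_1)&e^{-\pi i/4}\bar\gamma\,\mathrm D_{-i\nu-1}(z_2)\\ e^{-3\pi i/4}\gamma\,\mathrm D_{i\nu-1}(z_1)&\mathrm D_{-i\nu}(z_2)\end{pmatrix}\begin{pmatrix}e^{\pi\nu/4}&0\\0&e^{-3\pi\nu/4}\end{pmatrix}.$$
Let $\sigma_3=\operatorname{diag}(1,-1,0)$ and $\Pi=(\Psi^0\oplus1)\,e^{i\zeta^2\sigma_3/4}$.

We use two classical facts [WW, §§16.5, 16.511]:
$$\mathrm D_n(z)=z^ne^{-z^2/4}(1+O(z^{-2}))\qquad\text{in closed subsectors of }|\arg z|<\tfrac{3\pi}4,$$
$$\mathrm D_n(z)=e^{-i\pi n}\mathrm D_n(-z)+\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{-i\pi(n+1)/2}\,\mathrm D_{-n-1}(iz).$$
For a column $X(\zeta)\in\mathbb C^2$, let $X^*(\zeta)$ be $\overline{X(\bar\zeta)}$ with its two entries exchanged. The second fact, with $z=-z_2$ and $n=-i\nu$, $n=-i\nu-1$, shows that the columns of $\Psi^0$ satisfy
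$$\Psi^0_2+\tilde\rho\,\Psi_1^0=(\Psi_1^0)^*,\qquad\text{and hence}\qquad\Psi_1^0+\tilde\rho^\sharp\Psi^0_2=e^{2\pi\nu}(\Psi_2^0)^*.$$
In particular, $\Pi\hat U_{12}(\rho)\in\mathfrak g_1$ for real $k$.

For $|k-y|\le y/4$ we have $L=I+\eta_-\rho e_{12}+\eta_+\rho^\sharp e_{21}$. Apply the first fact, using the two column identities near $\arg\zeta=\pi$ and $\arg\zeta=0$ respectively. Uniformly for $0\le\arg\zeta\le\pi$ and large $\zeta$, this gives
$$\Pi\hat L(-\zeta)^{-i\nu\sigma_3}=I+\zeta^{-1}(\gamma e_{21}+\bar\gamma e_{12})+O(\zeta^{-2}).$$
Thus $\Pi$ is bounded in the upper half-plane, and $\det\Pi=1$ by reflection.

The matrix $\Lambda=\Delta_y^\rho(-\zeta)^{i\nu\sigma_3}$ extends to a bounded holomorphic function on $|k-y|<y/2$. It lies in $\mathfrak g_1$ on the real diameter, and
$$(\Lambda_1/\Lambda_2)(y)=(6\sqrt3y^2)^{i\nu}.$$
Put $Q^{\rm loc}=\Lambda^{-1}\Pi$. For $y/8\le|k-y|\le y/4$,
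$$Q^{\rm loc}(Q^o)^{-1}=I+\frac{\phi(k)}{k-y}+O(y^{-2}),\qquad\phi=(2\sqrt3)^{-1/2}\Lambda^{-1}(\gamma e_{21}+\bar\gamma e_{12})\Lambda .$$

**Step 3: large $y$.** Put $\sigma_1=\sigma_0(2|k-y|/y)$ and
$$Q=\sigma_1Q^{\rm loc}+(1-\sigma_1)Q^o.$$
The boundary conditions are real-linear, so $Q$ satisfies $B_y(\rho,\beta)$. For large $y$, both $Q$ and $Q^{-1}$ are continuous and uniformly bounded. By (13),
$$W:=(\bar\partial Q)Q^{-1}=\frac{\phi\,\bar\partial\sigma_1}{k-y}+O\big(y^{-3}\mathbf 1_{|k-y|\le y/4}+e^{-c(y^2+|k|^2)}\big).$$
So $[W]=O(1/y)$ and $\|W\|_{L^1}=O(1)$. For $y>Y_\kappa$, with $Y_\kappa$ large, the equation
$$E+\mathcal S(EW)=I\tag{14}$$
therefore has a solution $E=I+O(1/y)$ in $\mathcal E$. Then $M=EQ$ solves the model problem and is uniformly bounded.

For large $k$ near the central ray, $M\Delta_y^\rho=E$. Hence the $1/k$ coefficient $M_1$ of $M\Delta_0^\rho$ has the same off-diagonal entries as $E_1=-\frac1\pi\iint EW$. The symmetries (6) of $E$ give
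$$(M_1)_{31}=F/3,\qquad (M_1)_{32}=\bar F/3,\qquad(M_1)_{21}=\omega\bar F/3.\tag{15}$$
By the Cauchy–Pompeiu formula, the annulus about $y$ contributes $\phi(y)+O(1/y)$ to $E_1$. The two rotated annuli contribute $O(1/y)$ to its $(2,1)$ entry. Thus
$$F=3\omega\,\overline{\phi_{21}(y)}+O(1/y),$$
which is (3).

**Step 4: all real $y$, for $\rho\in\mathcal T$.** Choose $\kappa>|\rho|$ and fix $Y>Y_\kappa$. Let $Q_Y$ be the matrix of Step 3 at $y=Y$. For any real $y$, put
$$Q=e^{\Theta_y-\Theta_Y}Q_Ye^{\Theta_Y-\Theta_y}.$$
It satisfies $B_y(\rho,\beta)$. Outside a compact set it equals $(\hat L\Delta_Y^\rho)^{-1}$, with the cutoffs centred at $Y$.

By (5), $Q^{\pm1}$ are bounded, and $W=(\bar\partial Q)Q^{-1}$ is bounded with Gaussian decay. The derivatives of $W$ in $(y,\rho)$ have the same property, locally uniformly. By Arzelà–Ascoli, $E\mapsto\mathcal S(EW)$ is compact on $\mathcal E$.

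Suppose $E+\mathcal S(EW)=0$. Then $EQ$ is holomorphic, is $O(1/k)$, and satisfies $B_y(\rho,\beta)$. Since $|\rho|,|\beta|<1$, Proposition 8 gives $E=0$. By the Fredholm alternative, (14) is uniquely solvable, and the solution depends smoothly on $(y,\rho)$.

This completes the proof of $(*)$, and (15) holds as before. Varying $y$ near a fixed $Y$ also gives smoothness in the range of Step 3.

**Step 5: the differential equation.** Put $N=I+\rho e_{12}+\bar\rho e_{13}+\beta e_{23}$. By the identities of Step 1 with $\sigma=1$, the matrix $\Phi=Me^{\Theta_y}N$ lies in $\mathfrak g_j$ on $\Gamma_j$. It therefore extends to an entire function with determinant 1.

Outside a compact set, $W$ is smooth with rapidly decreasing derivatives. So the first derivatives of $E$ are bounded there, while those of $Q$ grow at most polynomially. Hence $\Phi_k\Phi^{-1}$ and $\Phi_y\Phi^{-1}$ are polynomials in $k$.

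Near the central ray, (14) gives an expansion $M\Delta_0^\rho\sim I+\sum_j M_jk^{-j}$, which may be differentiated in $k$ and $y$. It follows that
$$\Phi_y\Phi^{-1}=2kJ+2[M_1,J],\qquad\Phi_k\Phi^{-1}=2kJ^2+2yJ+2[M_1,J^2].\tag{16}$$
Their compatibility condition at $k=0$ is
$$[\partial_yM_1,J^2]+2\big[yJ+[M_1,J^2],\,[M_1,J]\big]=0.$$
By (15), its $(3,1)$ entry is $\frac\omega3\big(i\sqrt3F_y+6yF-2i\sqrt3\bar F^2\big)=0$. This is (2). ∎

## 7. Proof of Theorem 3

We compare the true problem directly with the model problem, for all $y>0$ at once.

**Proposition 11.** Fix $\kappa<1$ and a compact set $\mathcal K\subset\mathcal T$. There are $\epsilon_0,C>0$ with the following property.

Let $a,b\in H^1\cap C^1$ satisfy $|a|<\kappa$, $|b|\le1$, $a(0)\in\mathcal K$ and $b(0)=\beta(a(0))$. Suppose that, for some $\mu\in[2,\infty)$,
$$\epsilon:=\mu\big(\|a'\|_{L^\mu}+\|b'\|_{L^\mu}\big)\le\epsilon_0 .$$
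Let $y>0$. Let $m$ be holomorphic in $D$ and continuous on $\bar D$, satisfy $B_y(a,b)$, and tend to $I$ at infinity. Define $\rho=\varrho(y)$ by (4), with $a$ in place of $r_1$. Then $F(y;\rho)$ is defined, and the central limit satisfies
$$\big|3\lim km_{31}-F(y;\rho)\big|\le C\epsilon .$$

*Proof.* **Step 1: the diagonal factor.** Let $\alpha=1-1/\mu$, $H=\Delta(\Delta_y^\rho)^{-1}$ and $H_{ij}=H_i/H_j$. Since $\nu_\rho=\nu(y)$, integration by parts gives
$$H=\operatorname{dg}[e^h],\qquad h(k)=-i\int_y^\infty\nu'(s)\log(1-k/s)\,ds .$$
Thus $H(0)=I$, $|H_{21}(y)|=1$ and $\rho=a(y)H_{21}(y)$.

For $k,k'$ in the same closed half-plane,
$$\|\log(\cdot-k)-\log(\cdot-k')\|_{L^{1/\alpha}(\mathbb R)}\le C\mu|k-k'|^\alpha .$$
Indeed, after scaling to $|k-k'|=1$, the function has logarithmic singularities and a tail $O(1/|s-k|)$. Since $H^{\pm1}$ is bounded, Hölder's inequality yields
$$|H_{ij}(k)-H_{ij}(k')|\le C\epsilon|k-k'|^\alpha\quad\text{on }\bar D.$$
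The functions $a,b$ obey the same Hölder bound. In particular,
$$|\rho-a(0)|\le C\epsilon y^\alpha.\tag{17}$$
For small $\epsilon_0$, either $y>Y_\kappa$ or $\rho$ lies in a fixed compact subset of $\mathcal T$. By $(*)$, the model solution $M$ exists and $|M^{\pm1}|\le C$.

**Step 2: the intertwiner.** Extend $a,b$ to $\bar D$ as $a(s)$ and $b(s')$, in the coordinates of (5). With $\beta=\beta(\rho)$, define
$$A_{12}=a-\rho H_{12},\qquad A_{21}=a^\sharp-\rho^\sharp H_{21},\qquad A_{23}=b-\beta H_{23},$$
$$A_{13}=\bar a-\bar\rho H_{13}-\beta H_{23}A_{12},\qquad \Xi=ab+\bar b-\bar a .$$
We have $A_{12}(y)=A_{21}(y)=0$ and $\Xi(0)=0$. Step 1 gives
$$\begin{gathered}|A_{12}|+|A_{21}|\le C\epsilon|k-y|^\alpha,\qquad|\Xi|\le C\epsilon|k|^\alpha,\\ |A_{23}|+|A_{13}|\le C\epsilon(|k|+y)^\alpha.\end{gathered}\tag{18}$$
Set
$$X=\chi_1A_{12}e_{12}+\sigma\big(A_{13}+(1-\eta_0)\Xi\big)e_{13}+\chi_2A_{23}e_{23}+\eta_+A_{21}e_{21},$$
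$$T=(I+X)H,\qquad E=m\,\hat T\,M^{-1}.$$
The matrix $T$ is continuous on $\bar D$, including at $0$ and $y$. Since $\eta_+\chi_1=\eta_+\sigma=0$, we have $\det T=1$. By §5, $|\hat T^{\pm1}|\le C$.

We claim that $E\in\mathcal E$. In view of the boundary conditions on $m$ and $M$, it suffices to show that
$$U_{12}(-a)TU_{12}(\rho)\in\mathfrak g_1\ \text{ on }\Gamma_1,\qquad U_{23}(-b)TU_{23}(\beta)\in\mathfrak g_2\ \text{ on }\Gamma_2 .$$
We check the three pieces of the boundary using (12).

- On $(0,y)$ we have $H\in\mathfrak g_1$, so $\bar H_{23}=H_{13}$. By (7),
$$A_{13}+\Xi=aA_{23}+\bar b-\bar\beta H_{13}=aA_{23}+\bar A_{23}.$$
The product therefore equals $\big(I+\sigma(\bar A_{23}e_{13}+A_{23}e_{23})\big)H\in\mathfrak g_1$.

- On $(y,\infty)$ we have $T=U_{21}(a^\sharp)HU_{21}(-\rho^\sharp)$. The product equals
$$\big[U_{12}(-a)U_{21}(a^\sharp)\Delta\big]\big[U_{12}(-\rho)U_{21}(\rho^\sharp)\Delta_y^\rho\big]^{-1},$$
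which lies in $\mathfrak g_1$ by (8).

- On $\Gamma_2$ we have $H\in\mathfrak g_2$, so $\bar H_{12}=H_{13}$ and $A_{13}+\beta H_{23}A_{12}=\bar A_{12}$. The product equals $\big(I+\sigma(A_{12}e_{12}+\bar A_{12}e_{13})\big)H\in\mathfrak g_2$.

**Step 3: estimates.** We have $\bar\partial E=EW$, where
$$W=M\hat T^{-1}\,\widehat{\bar\partial X}\,HM^{-1},\qquad |W|\le C|\widehat{\bar\partial X}|.$$
By (13), (18) and the Gaussian bound on $\operatorname{supp}\sigma$, the terms in which $\bar\partial$ falls on a cutoff are bounded by
$$C\epsilon\big(|k-y|^{\alpha-1}e^{-c|k-y|^2}+|k|^{\alpha-1}e^{-c|k|^2}\big).$$
Since $H$ is holomorphic, the other terms involve only $a'$ and $b'$. By (5) they are bounded by
$$C|a'(s)|e^{-c|s-y|v}\mathbf 1_{v\le|s-y|}+C|b'(s')|e^{-cs'v'}+C|a'(s)|e^{-csv}.$$
The last term accounts for $X_{13}$, using $|k|^2\ge2sv$. In $D$ we have $v\le\sqrt3s$ and $v'\le\sqrt3s'$. Lemma 10 therefore gives $\|W\|_*\le C\epsilon$.

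For large $k$ near the central ray, $X=0$, and so
$$m\Delta=E\,M\Delta_y^\rho .$$
Thus $E\to I$ centrally, and Lemma 9 gives $|E_1|\le C\epsilon$. Comparing $(3,1)$ entries yields $\lim km_{31}=F(y;\rho)/3+(E_1)_{31}$. ∎

**Proof of Theorem 3.** First let $\psi_0$ be Schwartz. By Theorem 1, (11) and Lemmas 5–7, we may apply Proposition 11 to $m^t,a_t,b_t$ once $\epsilon$ is small. Scaling the integral in (4) shows that the resulting parameter is $\varrho(y/\sqrt t)=\varrho(x/2t)$. Also,
$$\epsilon=\mu\,t^{-\frac12+\frac1{2\mu}}\big(\|a'\|_\mu+\|b'\|_\mu\big).$$
The choice $\mu=2$ gives $\epsilon=O(t^{-1/4})$. The choice $\mu=\log t$ gives $\epsilon=O(t^{-1/2}\log t)$, in terms of the $L^2\cap L^\infty$ norms of $a',b'$. In both cases, for large $t$ and all $x>0$,
$$\big|\sqrt t\,\psi(x,t)-F(y;\varrho(x/2t))\big|\le C\epsilon .$$

For general data, take $C_c^\infty$ approximations $\psi_0^n\to\psi_0$ in $L^{2,1}$, or in $L^{2,1}\cap L^{1,1}$ for the second statement. Then $a^n\to a$ and $b^n\to b$ uniformly. By Theorem 1 and Lemma 6, the constants and the threshold for $t$ can be chosen independently of $n$.

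Moreover, $(\nu^n)'\rightharpoonup\nu'$ weakly in $L^2$. The logarithmic kernel in (4) lies in $L^2(k,\infty)$, so $\varrho^n\to\varrho$ pointwise. Finally, $\psi^n(t)\to\psi(t)$ in $L^2$, and $F$ is continuous. The estimate therefore passes to the limit for almost every $x$. ∎

## 8. Proof of Theorem 4

We may assume that $\psi_0$ is Schwartz, provided the constants depend only on $R$, $\kappa$, $\mathcal K$ and the $H^2$ norms of $a,b$. Indeed, along an approximating sequence in $L^{2,2}$, Lemma 6 and uniform convergence give $(\nu^n)'(0)\to\nu'(0)$. The bounds on $\psi^n$ and $\psi^n_x$ then pass to the distributional limit.

Put $\tau=t^{-1/2}$, $\rho=a(0)$ and $\beta=b(0)$. Let $M$ be the model solution with parameters $(y_*,\rho)$. Form $\Delta$ from $a_t$ with lower endpoint $0$, and put $H=\Delta(\Delta_0^\rho)^{-1}$. Neither $\Delta$ nor $H$ depends on $y$.

**Step 1: the drift.** We have $H=\operatorname{dg}[e^{h(\tau k)}]$, where
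$$h(z)=-i\int_0^\infty\nu'(s)\log(1-z/s)\,ds,\qquad \nu'\in H^1.$$
Split the integral at $s=2|z|$. For $|z|\le1$ this gives
$$h(z)=i\nu'(0)\,z\log(1/|z|)+O(|z|).$$
For $|z|\ge1$, the Cauchy–Schwarz inequality gives $h(z)=O(|z|^{1/2})$. In that range, with $z=\tau k$, we also have $\log t\le2\log|k|$. Hence for all $k$,
$$h(\tau k)=\tfrac i2\nu'(0)\,\tau k\log t+O\big(\tau|k|(1+|\log|k||)\big).$$
Now
$$\operatorname{diag}(1-\omega^2,\ \omega-1,\ \omega^2-\omega)=-i\sqrt3J,\qquad y_*-y=-\tfrac{\sqrt3}4\nu'(0)\tau\log t.$$
So the terms containing $\log t$ cancel in $\tilde H=He^{\Theta_{y_*}-\Theta_y}$, and
$$|\tilde H_{ij}-1|\le C\tau|k|(1+|\log|k||)\,e^{C|k|}.\tag{19}$$

**Step 2: comparison.** Use the first-order extensions
$$\mathsf a=a_t^\sharp(s)+iv\,(a_t^\sharp)'(s),\qquad\mathsf b=b_t(s')-iv'\,b_t'(s').$$
Put
$$X=\eta(\arg k)(\mathsf a-\rho^\sharp\tilde H_{21})e_{21}+\eta_0(\mathsf b-\beta\tilde H_{23})e_{23},$$
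$$E=m^te^{\Theta_y}(I+X)\tilde He^{-\Theta_{y_*}}M^{-1}=m^t(I+\hat X)HM^{-1}.$$
The matrix $X$ is continuous and vanishes at $0$. Since $y$ and $y_*$ are bounded, (5) shows that $\hat X$ is uniformly bounded.

The matrix $\Delta e^{\Theta_{y_*}-\Theta_y}$ satisfies the same boundary relations as $\Delta$. So the last two boundary checks in Proposition 11, with $\sigma=0$, show that $E\in\mathcal E$.

By (5) and (19), $\bar\partial E=EW$ with
$$|W|\le C\tau(1+|\log|k||)e^{-c|k|^2}+Cv\,|(a_t^\sharp)''(s)|e^{-csv}+Cv'\,|b_t''(s')|e^{-cs'v'} .$$
In $D$ we have $(1+|k|)ve^{-csv}\le Ce^{-csv/2}$, and likewise in the primed coordinates. The two second derivatives are $O(\tau^{3/2})$ in $L^2$. Lemma 10 gives
$$\|(1+|k|)W\|_*\le C\tau.$$
Near the central ray, $m^t\Delta=EM\Delta_0^\rho$. Lemma 9 therefore gives
$$m^t\Delta=I+\frac{N_1}k+\frac{N_2}{k^2}+o(k^{-2}),\qquad N_j=M_j(y_*)+O(\tau)\quad(j=1,2).$$
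Since $3(N_1)_{31}=\sqrt t\,\psi$, this proves the formula for $\psi$.

**Step 3: the derivative.** The function $m^t\Delta$ satisfies
$$\partial_y(m^t\Delta)=2k[J,m^t\Delta]+2\sqrt t\,Vm^t\Delta .$$
Integrate this in $y$ and insert the expansion. Its remainder is $O(k^{-2})$ uniformly in $y$, by the integral formula for $E$, so dominated convergence applies. We obtain $\sqrt t\,V=[N_1,J]$ and
$$\partial_yN_1=2[J,N_2]+2[N_1,J]N_1 .$$
By (16), $M_1$ and $M_2$ satisfy the same identity. Hence $\partial_yN_1=(\partial_yM_1)(y_*)+O(\tau)$, which is the formula for $\psi_x$.

**Step 4: sharpness.** Let $\psi_0\in C_c^\infty$ have $\nu'(0)\ne0$. Then $\rho\neq0$, so $F\not\equiv0$ by (3). Uniqueness for (2) gives $F(0)\ne0$, and $F'(0)=2\overline{F(0)}^2$. Therefore
$$\psi(0,t)-t^{-1/2}F(0)=-\frac{\sqrt3}2\,\nu'(0)\,\overline{F(0)}^2\,\frac{\log t}t+O(t^{-1}),$$
with a nonzero leading coefficient. By continuity at $x=0$, the error in Theorem 3 is at least $ct^{-1}\log t$ for large $t$.

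It remains to exhibit such data. For $\psi_0=\varepsilon f$ with $f\in C_c^\infty$, the Volterra series gives
$$a(k)=\varepsilon\,\frac{1-\omega}3\int e^{-i\sqrt3kx}f(x)\,dx+O(\varepsilon^2)\qquad\text{in }C^1[0,1].$$
Thus $\nu'(0)\ne0$ for small $\varepsilon>0$ whenever $\operatorname{Im}\big(\overline{\int f}\,\int xf\big)\neq0$. ∎
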